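\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:hull}}
\newtheorem*{introB}{Theorem \ref{thm:qc}}
\newtheorem*{introC}{Corollary \ref{cor:closed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\no}{\mathcal{N}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\systole}{\mathcal{T}^-_{\varepsilon}}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\pmf}{\mathcal{PMF}}
\newcommand{\hull}{\mathcal{W}}
\newcommand{\cc}{\mathcal{C}^-}
\newcommand{\deljoin}{\mathcal{D}}
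\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[The convex hull of the limit set]{The convex hull of the limit set of non-orientable mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit set of the mapping class group of a non-orientable surface is a nowhere dense null subset of the Thurston boundary. We show that if the Euler characteristic $\chi$ is at most $-3$, then every point of Teichm\"uller space nevertheless lies on a geodesic with both endpoints in the limit set. Every point is also the midpoint of a segment whose endpoints have no short one-sided curves, and closed geodesics are dense in moduli space. We further show that all non-empty invariant quasi-convex subsets of Teichm\"uller space are coarsely dense if and only if $\chi\le -2$. This strengthens Khan's theorem that Gendulphe's candidate for a convex core is not quasi-convex.
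\end{abstract}
\maketitle

\section{Introduction}

Let $\no=\no_{g,n}$ be the non-orientable surface of genus $g$ with $n$ punctures, where $\chi(\no)=2-g-n<0$. Gendulphe \cite{Ge} proposed comparing the action of the mapping class group $\mcg(\no)$ on the Teichm\"uller space $\teich(\no)$ with that of a geometrically finite Kleinian group of infinite covolume. The following results support this comparison.

\begin{itemize}
\item The moduli space has infinite volume \cite{No,Ge}.
\item When $\chi(\no)\le-2$, the limit set of $\mcg(\no)$ is $\pmf^+(\no)$, the set of projective measured foliations without a one-sided closed leaf. Khan \cite{Kh1} proved large parts of this statement, and Erlandsson, Gendulphe, Pasquinelli and Souto \cite{EGPS} independently proved all of it.
\item The set $\pmf^+(\no)$ is closed, nowhere dense, and has measure zero \cite{DN}.
\item The set $\systole(\no)$ of hyperbolic structures in which all one-sided curves have length at least $\varepsilon$ has finite covolume \cite{Ge}.
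\end{itemize}

Geometric finiteness of a Kleinian group is a property of the convex hull of its limit set. Gendulphe suggested $\systole(\no)$ as a substitute for this hull, and asked whether it is quasi-convex in the Teichm\"uller metric \cite[Question 19.1]{Ge}. Khan showed that it is not, for closed surfaces of even genus at least $4$ or odd genus at least $9$ \cite[Theorem 5.2 and its proof]{Kh1}. He constructed explicit segments that have endpoints in $\systole(\no)$ and travel arbitrarily far from it. This leaves open how much of $\teich(\no)$ such segments reach, and whether some other invariant set could serve as a convex core.

We show that these segments reach every point, and that the same is true of the geodesics joining points of the limit set. The \emph{endpoints} of a complete Teichm\"uller geodesic will always mean the projective classes of its vertical and horizontal foliations. The \emph{weak convex hull} $\hull(\no)$ is the union of the geodesics with both endpoints in $\pmf^+(\no)$.

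\begin{introA}
Suppose that $\chi(\no)\le-3$ or $\no=\no_{1,3}$, and let $X$ be any point of $\teich(\no)$.
\begin{enumerate}[(i)]
\item The point $X$ lies on a geodesic with both endpoints in $\pmf^+(\no)$. In other words, $\hull(\no)=\teich(\no)$.
\item For all sufficiently large $T$ and all $\varepsilon\le\arcsinh 1$, the point $X$ is the midpoint of a geodesic segment of length $2T$ with both endpoints in $\systole(\no)$.
\end{enumerate}
\end{introA}

This covers all closed surfaces of genus $g\ge5$. The hull is taken in a single step, with no iteration and no closure. For a Kleinian group, statement (i) would force the limit set to be the entire sphere at infinity.

Our second result settles the question about quasi-convexity for all invariant sets, and determines exactly the surfaces on which there is no convex core, even in a coarse sense.

\begin{introB}
If $\chi(\no)\le-2$, there is a constant $R=R(\no)$ for which the following hold.
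\begin{enumerate}[(i)]
\item Every non-empty $\mcg(\no)$-invariant $D$-quasi-convex subset of $\teich(\no)$ is $(D+R)$-dense. One can take $R=0$ if $\chi(\no)\le-3$ or $\no=\no_{1,3}$.
\item The only non-empty closed convex $\mcg(\no)$-invariant subset of $\teich(\no)$ is $\teich(\no)$.
\end{enumerate}
If $\chi(\no)=-1$, some non-empty invariant quasi-convex subset is not coarsely dense.
\end{introB}

By Wolpert's inequality, a bounded neighbourhood of $\systole(\no)$ lies in $\teich^-_{\varepsilon'}(\no)$ for some $\varepsilon'>0$. Hence $\systole(\no)$ is never quasi-convex when it is non-empty and $\chi(\no)\le-2$. This includes the genera $5$ and $7$ left open in \cite{Kh1}.

There are three surfaces with $\chi\le-2$ to which Theorem \ref{thm:hull} does not apply: $\no_{4,0}$, $\no_{3,1}$ and $\no_{2,2}$. For these we prove that $\hull(\no)$ is coarsely dense (Theorem \ref{thm:coarse}), but we do not know whether it equals $\teich(\no)$.

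We prove Theorem \ref{thm:hull} by a Borsuk--Ulam argument on the sphere of directions at $X$. Each one-sided curve rules out an open set of directions, and this set contains no antipodal pair. If every direction or its opposite were ruled out, there would be an odd map from the sphere to the deleted join of the complex of one-sided curves. We show that the homology of this deleted join is too small for such a map to exist.

\subsection*{Closed geodesics in moduli space}
The axes of pseudo-Anosov mapping classes have their endpoints in the limit set. The closed geodesics of moduli space are therefore confined to a closed, nowhere dense null subset of the unit cotangent bundle. In the moduli space itself they behave quite differently.

\begin{introC}
If $\chi(\no)\le-3$ or $\no=\no_{1,3}$, the union of the closed Teichm\"uller geodesics is dense in the moduli space $\teich(\no)/\mcg(\no)$.
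\end{introC}

\subsection*{Related work}
In a later paper \cite{Kh2}, Khan showed that $\systole(\no)$ is almost undistorted for closed $\no$ and small $\varepsilon$, and studied the action on it with respect to the induced path metric. Theorem \ref{thm:qc} shows that no other choice of core restores quasi-convexity, unless the core is coarsely the whole space.

The use of deleted joins together with the Borsuk--Ulam theorem goes back to van Kampen, Flores and Sarkaria; see \cite{Mat}. The flat surfaces of Section \ref{sec:coarse} make one-sided curves short by surrounding small crosscaps with expanding annuli, as Khan's examples do. Our passage from the limit set to orbits relies on the minimality theorem of \cite{EGPS}.

\subsection*{Organization of the paper}
Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:BU} proves a covering theorem for spheres, from which we deduce Theorem \ref{thm:hull} in Section \ref{sec:hull}. Section \ref{sec:coarse} treats surfaces with $\chi=-2$, and does not depend on the two sections before it. Section \ref{sec:qc} proves Theorem \ref{thm:qc} and Corollary \ref{cor:closed}.

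\section{Background}\label{sec:background}

\subsection{Curves, foliations and geodesics}
A \emph{curve} is an isotopy class of simple closed curves that do not bound a disc, a once-punctured disc or a M\"obius band. In the presence of a hyperbolic metric, which is always complete and of finite area, we identify a curve with its geodesic representative. Cutting along a one-sided curve $a$ creates one boundary component $\wh a$, twice as long as $a$, and the surface is recovered by the antipodal gluing of $\wh a$. A \emph{pants decomposition} is a set of disjoint curves, called cuffs, that cuts $\no$ into pairs of pants. Cuffs may be one-sided, and punctures count as boundary components of the pants.

Let $\wt\no$ be the orientation double cover, with deck transformation $\iota$. We identify $\teich(\no)$ and the space $\mf(\no)$ of measured foliations with the fixed sets of $\iota$ in $\teich(\wt\no)$ and $\mf(\wt\no)$. Tildes denote preimages. We set $i(F,G)=\frac12 i(\wt F,\wt G)$, and write $\Ext_X(F)$ for the extremal length of $\wt F$ on $\wt X$. Teichm\"uller geodesics are unique, so $\teich(\no)$ is convex for the Teichm\"uller metric $d=\frac12\log K$.

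For $X\in\teich(\no)$, let $Q(X)$ be the real vector space of integrable holomorphic quadratic differentials $q$ on $\wt X$ with $\iota^*q=\overline q$. Its dimension is $3g-6+2n$. Each non-zero $q$ gives a flat structure on $\no$ with transition maps $z\mapsto\pm z+c$ and $z\mapsto\pm\overline z+c$. We denote its vertical and horizontal foliations by $F^+(q)$ and $F^-(q)$. Let $Q^1(X)$ be the sphere of differentials with area $1$ on $\wt X$. Each $q\in Q^1(X)$ determines a unit speed geodesic $X_t(q)$, and
\[
X_t(-q)=X_{-t}(q),\qquad F^+(-q)=F^-(q).
\]

We use the following standard facts. They are usually stated for orientable surfaces, and pass to $\no$ by taking $\iota$-invariant objects.

\begin{enumerate}[(T1)]
\item The map $q\mapsto(F^+(q),F^-(q))$ is a homeomorphism from the bundle of non-zero quadratic differentials onto the open set of pairs whose lifts fill $\wt\no$ \cite{GM}. For fixed $X$, every foliation is $F^+(q)$ for a unique $q\in Q(X)$ \cite{HM}.
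\item For $G\neq0$, the function $Y\mapsto\frac12\log\Ext_Y(G)$ is $1$-Lipschitz \cite{Ke}. For $q\in Q^1(X)$ we have $\Ext_{X_t(q)}(F^\pm(q))=e^{\mp2t}$. Conversely, if $\Ext_{X_t(q)}(G)=e^{-2t}$ for all $t\ge0$, then $G=F^+(q)$, by Gardiner's formula for the derivative of extremal length (see \cite{GM}).
\item We have $i(F,G)^2\le\Ext_X(F)\Ext_X(G)$ \cite[Lemma 5.1]{Mi}.
\item For a curve $p$, let $\Mod_X(p)$ be the largest modulus of an annulus in $\wt X$ around one component of $\wt p$, and let $\ell$ be the hyperbolic length of that component. Then
\[
2e^{-\ell/2}\le \ell\cdot\Mod_X(p)\le\pi,
\]
and $\ell\cdot\Mod_X(p)\to\pi$ uniformly as $\ell\to0$ \cite{Mas}. The number $\Mod_X(p)$ is the reciprocal of the extremal length of the component.
\end{enumerate}

\subsection{The limit set}
A mapping class $\phi$ of $\no$ is pseudo-Anosov if its orientation preserving lift is. It then translates along an axis in $\teich(\no)$, whose endpoints $\phi^\pm$ are filling and uniquely ergodic. The powers $\phi^k$ converge to the constant map $\phi^+$ uniformly on compact subsets of $\pmf(\no)\setminus\{\phi^-\}$. Two pseudo-Anosov classes $\phi$ and $\psi$ have equal or disjoint pairs of fixed points \cite{MP}. In the second case, $\phi^k\psi^k$ is pseudo-Anosov for all large $k$ \cite[Theorem 1.4]{FM}.

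\begin{theorem}[Theorems 1.1 and 1.5 and Section 2 of \cite{EGPS}]\label{thm:EGPS}
Suppose that $\chi(\no)\le-2$. Then $\mcg(\no)$ contains pseudo-Anosov elements and acts minimally on $\pmf^+(\no)$. This set is the accumulation set in the Thurston boundary of every orbit in $\teich(\no)$.
\end{theorem}

\begin{definition}[Quasi-convexity and density]
A set $\mathcal K\subset\teich(\no)$ is \emph{$D$-quasi-convex} if $d(X,\mathcal K)\le D$ for every $X$ on a geodesic segment with endpoints in $\mathcal K$. It is \emph{$D$-dense} if $d(X,\mathcal K)\le D$ for every $X\in\teich(\no)$, and \emph{coarsely dense} if it is $D$-dense for some $D$.
\end{definition}

\subsection*{List of notation}
\begin{itemize}
\item[] $\ell_X(p)$: The hyperbolic length of the curve $p$ on $X$.
\item[] $[Y,Z]$: The Teichm\"uller geodesic segment from $Y$ to $Z$.
\item[] $\hull(\no)$: The union of the geodesics with both endpoints in $\pmf^+(\no)$.
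\item[] $\cc$: The simplicial complex whose simplices are the sets of pairwise disjoint one-sided curves on $\no$. We count the empty set as a simplex.
\item[] $\nu$: The number $2g-2+\min(n,2)$.
\end{itemize}

\section{A Borsuk--Ulam theorem for one-sided curves}\label{sec:BU}

In this section we prove the following statement, which holds whenever $\chi(\no)<0$.

\begin{theorem}\label{thm:cover}
Suppose that each one-sided curve $a$ is assigned an open subset $U_a$ of the sphere $S^\nu$, so that the following conditions hold.
\begin{enumerate}[(a)]
\item If distinct curves $a$ and $b$ intersect, then $U_a\cap U_b=\emptyset$.
\item For every $a$, we have $U_a\cap(-U_a)=\emptyset$.
\end{enumerate}
Then there is a point $x\in S^\nu$ such that neither $x$ nor $-x$ lies in any $U_a$.
\end{theorem}

\begin{definition}[Deleted join]
The deleted join $\deljoin$ of $\cc$ is the simplicial complex with two vertices $a^+$ and $a^-$ for each one-sided curve $a$, and a simplex $A^+\cup B^-$ for each pair of simplices $A,B$ of $\cc$ without a common vertex. Exchanging the signs is a free involution of $\deljoin$.
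\end{definition}

\textit{Outline of proof.} A counterexample would give an equivariant map $S^\nu\to\deljoin$. When $n\ge2$, this is impossible because $\dim\deljoin<\nu$. When $n\le1$, we use hyperbolic lengths to show that certain links in $\cc$ have no top-dimensional homology, and deduce that $\deljoin$ has no homology in degrees $\ge\nu$.

\medskip
Let $A$ be a simplex of $\cc$. Cutting along $A$ gives a connected surface. Filling in its punctures and capping off its boundary gives a closed surface of Euler characteristic $2-g+|A|$. Thus $|A|\le g$, and if $|A|=g$, the cut surface is planar.

\begin{lemma}\label{lem:exchange}
Fix a hyperbolic metric on $\no$. Let $E\subset A$ be simplices of $\cc$ with $|E|+n\le1$ and $|A|=g$. Then there is a curve $a\in A\setminus E$ such that $\ell(a')>\ell(a)$ for every one-sided curve $a'\notin A$ disjoint from $A\setminus\{a\}$.
\end{lemma}

\begin{proof}
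Let $S$ be the planar surface with geodesic boundary obtained by cutting along $A$. A \emph{shortcut} for $a\in A$ is a shortest path in $S$ between two points of $\wh a$ that is not contained in $\wh a$. A shortcut is an embedded geodesic arc meeting $\partial S$ only at its endpoints. Since $S$ is planar, it separates $S$ into two sides.

\begin{claim}
Some $a\in A\setminus E$ has no shortcut.
\end{claim}

\begin{proof}
The set $A\setminus E$ is non-empty because $\chi(\no)<0$. Suppose that each of its elements $a$ has a shortcut $\sigma_a$. We first check that these arcs are disjoint. For $a\ne b$, any intersection of $\sigma_a$ and $\sigma_b$ is transverse and interior to both. They cannot meet twice, since exchanging the subarcs between two intersection points would produce a shortest path with a corner. They meet an even number of times, since both endpoints of $\sigma_b$ lie on the same side of $\sigma_a$. Hence they do not meet.

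By a \emph{hole} of a side of $\sigma_a$ we mean a cusp, or a boundary component other than $\wh a$, that lies in that side. Every side has a hole, since there are no geodesic bigons. Call the cusps and the components $\wh e$ with $e\in E$ \emph{special}. There is at most one of these, so every $\sigma_a$ has a side without special holes.

Among all sides without special holes, choose one with the fewest holes, say the side $\Sigma$ of $\sigma_a$. It has a hole $\wh b$ with $b\in A\setminus E$, and so $\sigma_b\subset\Sigma$. The union of $\wh a$, $\sigma_a$ and the other side of $\sigma_a$ is connected and misses $\sigma_b$. It therefore lies in one side of $\sigma_b$. Every hole of the remaining side of $\sigma_b$ is a hole of $\Sigma$ different from $\wh b$. This contradicts the choice of $\Sigma$.
\end{proof}

Let $a$ be given by the claim. Write $\delta$ for the distance along the circle $\wh a$, and $\alpha$ for its antipodal map. Since $a$ has no shortcut, any geodesic arc in $S$ that joins $x,y\in\wh a$ and is not contained in $\wh a$ is strictly longer than $\delta(x,y)$.

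Let $a'$ be as in the statement. The surface $S$ is orientable, and its orientation is reversed on crossing $a$. Thus the one-sided curve $a'$ crosses $a$ an odd number $s$ of times. It is cut into arcs running from $x_j$ to $\alpha(x_{j+1})$, for $1\le j\le s$, where $x_j\in\wh a$ and $x_{s+1}=x_1$. Since $\alpha$ is an isometry of $\wh a$, the triangle inequality gives
\[
\ell(a')>\sum_{j=1}^s\delta(x_j,\alpha x_{j+1})
=\sum_{j=1}^s\delta(\alpha^{j-1}x_j,\alpha^{j}x_{j+1})
\ge\delta(x_1,\alpha^sx_1)=\ell(a).\qedhere
\]
\end{proof}

All homology below has coefficients in $\FF$. For a simplicial complex $K$, let $C_*(K)$ be its augmented chain complex, \emph{graded by the number of vertices}. The empty simplex then has degree $0$, and $H_s(C_*(K))=\wt H_{s-1}(K)$.

\begin{lemma}\label{lem:links}
Let $E$ be a simplex of $\cc$ with $j$ vertices. The homology of $C_*(\lk E)$ vanishes in degrees greater than $h_j$, where $h_j=g-j$ if $j+n\ge2$, and $h_j=g-j-1$ if $j+n\le1$.
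\end{lemma}

\begin{proof}
Simplices of $\lk E$ have at most $g-j$ vertices. It remains to show that there is no non-zero cycle of degree $g-j$ when $j+n\le1$. Such a cycle amounts to a non-empty finite set $\mathcal Z$ of $g$-vertex simplices containing $E$, such that for all $A\in\mathcal Z$ and $a\in A\setminus E$, the face $A\setminus\{a\}$ lies in an even number of members of $\mathcal Z$.

Choose $A\in\mathcal Z$ of maximal total length, and let $a$ be given by Lemma \ref{lem:exchange}. The face $A\setminus\{a\}$ lies in another member of $\mathcal Z$. That member has greater total length than $A$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:homology}
We have $H_i(\deljoin)=0$ for all $i\ge\nu$.
\end{proposition}

\begin{proof}
We resolve $C_*(\deljoin)$ by inclusion and exclusion. For a simplex $E$, let $L(E)$ be the quotient of $C_*(\cc)\otimes C_*(\cc)$ by the subcomplex spanned by those $A\otimes B$ with $E\not\subset A\cap B$. Then $L(E)$ is isomorphic to $C_*(\lk E)\otimes C_*(\lk E)$, with degrees raised by $2|E|$. Put $L^j=\bigoplus_{|E|=j}L(E)$. By Lemma \ref{lem:links} and the K\"unneth formula,
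\begin{equation}\label{eq:kunneth}
H_s(L^j)=0\qquad\text{for } s>2j+2h_j.
\end{equation}

Define a chain map $L^j\to L^{j+1}$ by summing the quotient maps $L(E)\to L(E\cup\{v\})$ over all vertices $v$ of $\lk E$. On each basis element, only finitely many terms are non-zero. We obtain a sequence
\[
0\to C_*(\deljoin)\to L^0\to L^1\to\dots\to L^g\to0,
\]
where $A^+\cup B^-$ is sent to $A\otimes B$. This sequence is exact. Indeed, as a sequence of vector spaces, $L^0\to\dots\to L^g$ is a direct sum over pairs $(A,B)$. The summand for $(A,B)$ is the augmented cochain complex of the simplex $A\cap B$. It is exact if $A\cap B\neq\emptyset$, and it is a single copy of $\FF$ in $L^0$ otherwise.

Let $Z^j$ be the kernel of $L^j\to L^{j+1}$, so that $Z^0=C_*(\deljoin)$ and $Z^{g+1}=0$. The short exact sequences $0\to Z^j\to L^j\to Z^{j+1}\to0$ give exact sequences
\begin{equation}\label{eq:les}
H_{s+j+1}(Z^{j+1})\to H_{s+j}(Z^j)\to H_{s+j}(L^j).
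\end{equation}
We have $j+2h_j\le\nu$ for every $j$. If $j+n\le1$, the left side equals $2g-2-j$. If $j+n\geq 2$, it equals $2g-j$, and $j\ge 2-\min(n,2)$.

Now let $s>\nu$. By \eqref{eq:kunneth}, the last term of \eqref{eq:les} vanishes for every $j$. Descending induction on $j$ gives $H_s(Z^0)=0$, that is, $\wt H_{s-1}(\deljoin)=0$. Since $\nu\ge1$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Suppose there is no such point. By compactness, there is a finite set $I$ of curves such that the sets $\pm U_a$ with $a\in I$ cover $S^\nu$. Let $f_a(x)$ be the distance from $x$ to the complement of $U_a$, and define
\[
\Phi(x)=\frac{\sum_{a\in I}\big(f_a(x)\,a^++f_a(-x)\,a^-\big)}{\sum_{a\in I}\big(f_a(x)+f_a(-x)\big)}.
\]
The sets $\{a\in I:x\in U_a\}$ and $\{a\in I:-x\in U_a\}$ are simplices of $\cc$ by (a), and they have no common vertex by (b). Thus $\Phi$ is a continuous equivariant map $S^\nu\to\deljoin$.

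Let $\overline\deljoin$ be the quotient of $\deljoin$ by its involution, and let $w\in H^1(\overline\deljoin)$ be the class of this double cover. The Gysin sequence contains the exact piece
\[
H^i(\deljoin)\longrightarrow H^i(\overline\deljoin)\xrightarrow{\ \cup w\ }H^{i+1}(\overline\deljoin).
\]
By Proposition \ref{prop:homology}, multiplication by $w$ is injective in every degree $i\ge\nu$. Since $\overline\deljoin$ is finite dimensional, $w^\nu=0$. But the map $\mathbb{RP}^\nu\to\overline\deljoin$ induced by $\Phi$ pulls $w$ back to the generator of $H^1(\mathbb{RP}^\nu)$, whose $\nu$-th power is not zero.
\end{proof}

\section{The weak convex hull of the limit set}\label{sec:hull}

We now apply Theorem \ref{thm:cover} to the sphere of directions at a point.

\begin{theorem}\label{thm:hull}
Suppose that $\chi(\no)\le-3$ or $\no=\no_{1,3}$, and let $X$ be any point of $\teich(\no)$.
\begin{enumerate}[(i)]
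\item The point $X$ lies on a geodesic with both endpoints in $\pmf^+(\no)$. In other words, $\hull(\no)=\teich(\no)$.
\item For all sufficiently large $T$ and all $\varepsilon\le\arcsinh 1$, the point $X$ is the midpoint of a geodesic segment of length $2T$ with both endpoints in $\systole(\no)$.
\end{enumerate}
In both cases, the direction of the geodesic can be found in any prescribed linear subspace of $Q(X)$ of dimension $\nu+1$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:dimension}
\dim Q(X)-\nu=-\chi(\no)-2+\max(n-2,0).
\end{equation}
This is positive under our hypothesis, so $Q(X)$ has subspaces of dimension $\nu+1$. Fix one, and identify its intersection with $Q^1(X)$ radially with $S^\nu$. The antipodal map becomes $q\mapsto-q$.

For (i), let $U_a$ be the set of $q\in S^\nu$ such that $F^+(q)$ contains a M\"obius band of closed leaves with core $a$. This is an open condition (see \cite{Sc,Ge}). Indeed, the flat cylinder around $\wt a$ persists under a small change of $q$. The maximal such cylinder is $\iota$-invariant, so it is horizontal or vertical, and by continuity it remains vertical.

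Condition (a) of Theorem \ref{thm:cover} holds because distinct leaves of a foliation are disjoint. If $q$ and $-q$ both lay in $U_a$, we would have $i(F^+(q),a)=i(F^-(q),a)=0$, which is impossible for a filling pair. Thus (b) holds as well. Theorem \ref{thm:cover} gives a $q$ such that neither $F^+(q)$ nor $F^-(q)$ has a one-sided closed leaf.

For (ii), it suffices to take $\varepsilon=\arcsinh1$. Define the open sets
\[
U_a=\{q\in S^\nu:\ell_{X_T(q)}(a)<\varepsilon\}.
\]
On the double cover, distinct simple closed geodesics shorter than $2\arcsinh1$ are disjoint, by the collar lemma \cite{Bu}. This gives (a).

To check (b), note that $\max_\pm i(F^\pm(q),H)/\ell_X(H)$ is a positive continuous function of $(q,[H])$ on the compact space $Q^1(X)\times\pmf(\no)$. The lengths of curves on $X$ are bounded below. Hence there is $\kappa>0$ such that $\max_\pm i(F^\pm(q),a)\ge\kappa$ for all $q$ and $a$. By (T2) and (T3),
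\[
\max\big(\Ext_{X_T(q)}(a),\ \Ext_{X_{-T}(q)}(a)\big)\ge\kappa^2e^{2T}.
\]
On the other hand, by (T4), a one-sided curve of length less than $\varepsilon$ has extremal length less than $\varepsilon e^{\varepsilon}$. So (b) holds as soon as $\kappa^2e^{2T}\ge\varepsilon e^\varepsilon$. Theorem \ref{thm:cover} then gives a $q$ with $X_T(q)$ and $X_{-T}(q)$ in $\systole(\no)$.
\end{proof}

\begin{remark}
For $\no_{4,0}$, $\no_{3,1}$ and $\no_{2,2}$, the right side of \eqref{eq:dimension} is zero. The sphere of directions is one dimension too small for this argument.
\end{remark}

\section{Lower bound for the hull when \texorpdfstring{$\chi=-2$}{chi=-2}}\label{sec:coarse}

For the remaining surfaces we construct points of $\hull(\no)$ directly.

\begin{theorem}\label{thm:coarse}
Suppose that $\chi(\no)=-2$.
\begin{enumerate}[(i)]
\item The set $\hull(\no)$ is coarsely dense in $\teich(\no)$.
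\item If the lengths of all the cuffs of a pants decomposition tend to $0$ along a sequence in $\teich(\no)$, then the distance to $\hull(\no)$ tends to $0$ along that sequence.
\end{enumerate}
\end{theorem}

\textit{Outline of proof.} Given a pants decomposition, we build a flat surface from one horizontal cylinder for each two-sided cuff. Its vertical foliation is a weighted two-sided curve $G$. The heights of the cylinders control the lengths of the two-sided cuffs, and the intersection numbers with $G$ control the lengths of the one-sided cuffs. We show that all these lengths can be prescribed up to a controlled error.

\medskip
Fix a pants decomposition $P$, and an ordering $a_1,\dots,a_k$ of its one-sided cuffs, where possibly $k=0$. The letter $c$ will denote two-sided cuffs. All constants below depend only on $P$ and the ordering.

Let $\no^{(j)}=\no\setminus(a_{j+1}\cup\dots\cup a_k)$. This surface is connected and has Euler characteristic $-2$, so it carries a pseudo-Anosov map. Iterating that map shows that for any finite set of curves in $\no^{(j)}$, some two-sided curve in $\no^{(j)}$ intersects all of them.

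Choose a two-sided curve $\beta_0$ in $\no^{(0)}$ that intersects every two-sided cuff. We impose one more condition if a pair of pants has one one-sided and two two-sided boundary components. There are only two pairs of pants, so in that case $P$ has exactly two two-sided cuffs $c$ and $c'$, each joining the two pairs of pants. We then require $i(\beta_0,c)>i(\beta_0,c')$. To arrange this, take a curve crossing $c$ in the four-holed sphere $\no^{(0)}\setminus c'$, choose $\beta_0$ to intersect it, and apply a high power of a Dehn twist about it to $\beta_0$.

\begin{lemma}\label{lem:scales}
For every $\eta>0$ there is a constant $C$ with the following property. Whenever $1\ge x_1\ge\dots\ge x_k>0$, there is a weighted two-sided curve $G$ such that, for all $c$ and $j$,
\[
|i(G,c)-i(\beta_0,c)|\le\eta,\qquad x_j/C\le i(G,a_j)\le\eta x_j.
\]
\end{lemma}

\begin{proof}
For $1\le j\le k$, choose a two-sided curve $\beta_j$ in $\no^{(j)}$ that intersects $a_j$ and $\beta_{j-1}$. Let $\tau_j$ be a Dehn twist about $\beta_j$. For weighted curves $F,H$ and $l\geq 1$, Ivanov's inequality (see \cite[Section 2]{EGPS}) gives
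\[
\big|\,i(\tau_j^{\,l}F,H)-l\,i(F,\beta_j)\,i(\beta_j,H)\big|\le2\,i(F,\beta_j)\,i(\beta_j,H)+i(F,H).
\]
Given positive integers $l_0,\dots,l_{k-1}$, define weighted two-sided curves by
\[
G_k=\beta_k,\qquad G_j=\frac{\tau_j^{\,l_j}G_{j+1}}{l_j\,i(\beta_j,\beta_{j+1})}.
\]
By descending induction, $G_j\to\beta_j$ as $\min_s l_s\to\infty$. The curves $\beta_0,\dots,\beta_{j-1}$ are disjoint from $a_j$, so
\[
l_0\cdots l_{j-1}\cdot i(G_0,a_j)=\frac{i(G_j,a_j)}{\prod_{s<j}i(\beta_s,\beta_{s+1})}.
\]
The right side has a positive limit as $\min_sl_s\to\infty$. Put $x_0=1$ and $l_{j-1}=\lceil Lx_{j-1}/x_j\rceil$, where $L\geq 1$. Then every $l_s$ is at least $L$, and $L^j\le x_j\,l_0\cdots l_{j-1}\le(2L)^j$. The curve $G=G_0$ has the required properties once $L$ is large in terms of $\eta$.
\end{proof}

\subsection*{The flat surfaces}
Let $a$ be a one-sided cuff. By the choice of $\beta_0$, the pair of pants adjacent to $a$ has a two-sided cuff $c(a)$ which meets $\beta_0$ more often than the third boundary component does. Fix $r>0$ so that all these differences, and all the numbers $i(\beta_0,c)$, are at least $6r$. Let $G$ be given by Lemma \ref{lem:scales} with $\eta=r/4$, and put $m_p=i(G,p)$ for $p\in P$. Then $0<m_a\le r/4$, while the $m_c$ are bounded above and at least $5r$.

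In the pair of pants adjacent to $a$, the $G$-measure of $c(a)$ exceeds the total measure of the other two boundary components by at least $4r$. The arcs of $G$ there consequently form three bands. One has width $2m_a$ and runs from $c(a)$ to $\wh a$. One runs from $c(a)$ to the third boundary component, and is empty if that component is a puncture. The last has width at least $2r$, runs from $c(a)$ to itself, and separates $\wh a$ from the third boundary component.

Since $G$ meets every cuff, the complementary regions of $G\cup P$ are discs and once-punctured discs. By the description above, a region adjacent to a one-sided cuff is a disc with exactly one side on such a cuff. Erasing the one-sided cuffs joins these discs in pairs. Hence $G$ and the two-sided cuffs fill $\no$.

Choose heights $h_c\ge4r$. Let $Z$ be the point of $\teich(\no)$ underlying the flat structure with horizontal foliation $\sum_c h_c\,c$ and vertical foliation $G$. Neither foliation has a one-sided closed leaf, so
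\[
Z\in\hull(\no).
\]
This flat surface consists of horizontal cylinders of circumference $m_c$ and height $h_c$, whose boundaries are glued along the bands of $G$.

Near a one-sided cuff $a$, take a flat coordinate $z$ in which the cylinder of $c(a)$ lies in the upper half plane, and the band leading to $\wh a$ is attached along $[-m_a,m_a]$. The gluings on $[-r,r]$ are
\begin{equation}\label{eq:gluing}
x\sim x+m_a\quad(-m_a\le x\le0),\qquad x\sim-x\quad(m_a\le x\le r).
\end{equation}
The half disc $\{|z|<r\}$ thus becomes a M\"obius band $V_a$, and $[-m_a,m_a]$ becomes its core $a$. The core is horizontal, and makes angles $\pi$ and $2\pi$ at its only cone point. It is therefore a flat geodesic, and every loop homotopic to $a^2$ has flat length at least $2m_a$.

\begin{lemma}\label{lem:moduli}
Put $M_c=h_c/m_c$ for two-sided cuffs, and $M_a=\frac2\pi\log\frac r{2m_a}$ for one-sided cuffs. There is a constant $C'$, independent of the $x_j$ and $h_c$, such that for all $p\in P$,
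\[
M_p\le\Mod_Z(p)\le M_p+C'.
\]
\end{lemma}

\begin{proof}
The cylinder of $c$ gives the lower bound for $c$. The part $\{2m_a<|z|<r\}$ of $V_a$ is an annulus of modulus $M_a/2$. The annulus $\wt V_a$ contains two disjoint lifts of it, so Gr\"otzsch's inequality gives the lower bound for $a$.

For the upper bound, it suffices to find a conformal metric on $\wt Z$ of area at most $M_p+C'$ in which every loop in the relevant homotopy class has length at least $1$. Let $\Gamma\subset Z$ be the union of the boundaries of the cylinders. Its $s$-neighbourhood has flat area at most $2s\sum_cm_c$. The metrics below are zero wherever they are not specified.

For a two-sided cuff $c$, use $|dz|/m_c$ on the union of one lift of its cylinder and the $m_c$-neighbourhood of $\wt\Gamma$. The area is at most $M_c$ plus a constant. A loop homotopic to the core of that lift has flat length at least $m_c$. If it misses $\wt\Gamma$, it lies in the chosen cylinder. If it meets $\wt\Gamma$, it either stays in the neighbourhood, or travels a distance $m_c$ within it before leaving. Its length is at least $1$ in each case.

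For a one-sided cuff $a$, use the lift of the maximum of the following three metrics on $Z$:
\begin{align*}
\rho_1&=|dz|/(\pi|z|)&&\text{on }\{2m_a<|z|<r\}\subset V_a,\\
\rho_2&=|dz|/(2m_a)&&\text{on }\{|z|<4m_a\}\subset V_a,\\
\rho_3&=4|dz|/r&&\text{on the $r$-neighbourhood of }\Gamma.
\end{align*}
The first has area $M_a/2$, and the other two have bounded area. Let $\gamma$ be a loop in $Z$ homotopic to $a^2$. If $\gamma$ lies in $\{2m_a<|z|<r\}$, its $\rho_1$-length is at least $1$. If it meets $\{|z|\le2m_a\}$, it has flat length at least $2m_a$ inside $\{|z|<4m_a\}$, whether or not it leaves that set. Its $\rho_2$-length is then at least $1$.

In the remaining case, $\gamma$ contains a point outside $V_a$. It meets $\Gamma$, because $a^2$ is not homotopic into a cylinder. Suppose its $\rho_3$-length is less than $1$. Then its flat length is less than $r/4$, so it misses the M\"obius band $\{|z|\le3r/4\}$. Reglue this band, replacing $m_a$ by $r/2$ in \eqref{eq:gluing}. This gives another flat structure on $\no$, in which $\gamma$ has the same length as before and is still homotopic to $a^2$. But every such loop now has length at least $r$, which is a contradiction.
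\end{proof}

To compare surfaces with similar cuff lengths, we use a theorem of Bishop \cite[Theorem 1.1]{Bi}, applied to one boundary component at a time. Suppose that two hyperbolic pairs of pants have the same cusps and boundary lengths at most $L$, and that the logarithms of corresponding boundary lengths differ by at most $\delta$. Then there is a $K$-quasiconformal map between them that is affine on each boundary component, with $\log K\le C(L)\,\delta$.

\begin{lemma}\label{lem:compare}
Suppose that all cuffs of $P$ have length at most $L$ on $X$ and $Y$, and that $|\log(\ell_X(p)/\ell_Y(p))|\le\delta$ for all $p\in P$. Then $d(X,\mcg(\no)\cdot Y)$ is bounded in terms of $L$ and $\delta$, and the bound tends to $0$ as $(L,\delta)\to(0,0)$.
\end{lemma}

\begin{proof}
Use Bishop's map on each pair of pants, with the orientation given by the markings. Affine maps of circles commute with the antipodal maps, so these maps descend across the one-sided cuffs. Along a two-sided cuff, the maps from the two sides differ by a rotation. We correct this by a shear of at most one full turn on a standard half collar of the cuff. The modulus of the half collar is bounded below in terms of $L$, and tends to infinity as $L\to0$. The dilatation of the shear is therefore bounded, and tends to $1$ as $L\to0$. The result is a quasiconformal homeomorphism $X\to Y$, in some homotopy class, with the required bound on its dilatation.
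\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
By Bers' theorem, every $X\in\teich(\no)$ has a pants decomposition $P$ whose cuff lengths are bounded in terms of $\no$ alone (see \cite[Chapter 5]{Bu}, and \cite{BS} for the non-orientable setting). Put $\mu_p=\Mod_X(p)$. By (T4), these numbers have a uniform positive lower bound. Order the one-sided cuffs so that $\mu_{a_1}\le\dots\le\mu_{a_k}$. Up to the action of $\mcg(\no)$ there are only finitely many ordered pants decompositions, so our constants can be taken independent of $X$.

Construct $Z\in\hull(\no)$ with $x_j=\exp(-\pi\mu_{a_j}/2)$ and $h_c=\mu_cm_c+4r$. Lemmas \ref{lem:scales} and \ref{lem:moduli} give a constant $C''$ such that
\begin{equation}\label{eq:match}
\Mod_X(p)\le\Mod_Z(p)\le\Mod_X(p)+C''\qquad(p\in P).
\end{equation}
By (T4), the lengths $\ell_Z(p)$ and the numbers $|\log(\ell_X(p)/\ell_Z(p))|$ are uniformly bounded. Since $\hull(\no)$ is invariant, Lemma \ref{lem:compare} proves (i).

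For (ii), apply the same construction to the given pants decomposition. Now every $\mu_p$ tends to infinity. By \eqref{eq:match} and (T4), $\ell_Z(p)\to0$ and $\ell_X(p)/\ell_Z(p)\to1$. Lemma \ref{lem:compare} gives the result.
\end{proof}

\section{Failure of quasi-convexity for invariant sets}\label{sec:qc}

In this section we prove the following theorem.

\begin{theorem}\label{thm:qc}
If $\chi(\no)\le-2$, there is a constant $R=R(\no)$ for which the following hold.
\begin{enumerate}[(i)]
\item Every non-empty $\mcg(\no)$-invariant $D$-quasi-convex subset of $\teich(\no)$ is $(D+R)$-dense. One can take $R=0$ if $\chi(\no)\le-3$ or $\no=\no_{1,3}$.
\item The only non-empty closed convex $\mcg(\no)$-invariant subset of $\teich(\no)$ is $\teich(\no)$.
\end{enumerate}
If $\chi(\no)=-1$, some non-empty invariant quasi-convex subset is not coarsely dense.
\end{theorem}

We need to approximate points of $\hull(\no)$ by segments with endpoints in a single orbit. This takes two lemmas. The first is the usual argument for the density of pairs of fixed points (compare \cite{MP}).

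\begin{lemma}\label{lem:axes}
If $\chi(\no)\le-2$, the union of the axes of the pseudo-Anosov elements of $\mcg(\no)$ is a dense subset of $\hull(\no)$.
\end{lemma}

\begin{proof}
The fixed points of a pseudo-Anosov element are limits of iterates of a two-sided curve, so they lie in $\pmf^+(\no)$. By Theorem \ref{thm:EGPS}, the attracting fixed points are dense in $\pmf^+(\no)$, and so are the repelling ones.

Consider a geodesic with endpoints in $\pmf^+(\no)$, and let $V^+$ and $V^-$ be disjoint open neighbourhoods of these endpoints. By (T1), it suffices to find a pseudo-Anosov $\theta$ with $\theta^\pm\in\overline{V^\pm}$. Choose pseudo-Anosov elements $\phi$ and $\psi$ with $\phi^+\in V^+$ and $\psi^-\in V^-$. If they have the same fixed points, then $\phi^-=\psi^-$, and we take $\theta=\phi$. Otherwise, for large $k$, the element $\theta=\phi^k\psi^k$ is pseudo-Anosov and maps the complement of $V^-$ into $V^+$. Then $\theta(V^+)\subset V^+$ and $\theta^{-1}(V^-)\subset V^-$, so $\theta^\pm\in\overline{V^\pm}$.
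\end{proof}

Together with Theorem \ref{thm:hull}, this gives the following.

\begin{corollary}\label{cor:closed}
If $\chi(\no)\le-3$ or $\no=\no_{1,3}$, the union of the closed Teichm\"uller geodesics is dense in the moduli space $\teich(\no)/\mcg(\no)$.
\end{corollary}

\begin{lemma}\label{lem:segments}
Let $q\in Q^1(X)$ and write $X_t=X_t(q)$. Let $t_k\to\infty$, let $Y_k^\pm\in\teich(\no)$, and put
\[
r_k=d(Y_k^-,X_{-t_k})+d(Y_k^+,X_{t_k}).
\]
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $r_k\to0$.
\item $r_k$ is bounded, and $X_t$ is the axis of a pseudo-Anosov element.
\end{enumerate}
Then $d(X,[Y_k^-,Y_k^+])\to0$.
\end{lemma}

\begin{proof}
Let $G_k^+$ and $G_k^-$ be the vertical and horizontal foliations of the complete geodesic running from $Y_k^-$ through $Y_k^+$, scaled so that $\Ext_X(G_k^\pm)=1$. The function $u_k(Y)=\frac12\log\Ext_Y(G_k^+)$ is $1$-Lipschitz, and decreases at unit speed along that geodesic. Hence
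\[
u_k(X_{-t_k})-u_k(X_{t_k})\ge d(Y_k^-,Y_k^+)-r_k\ge2t_k-2r_k.
\]
The function $t\mapsto u_k(X_t)+t$ is non-decreasing and vanishes at $0$. It follows that
\begin{equation}\label{eq:busemann}
|u_k(X_t)+t|\le2r_k\qquad\text{for }|t|\le t_k.
\end{equation}

The $G_k^+$ lie in a compact set. Let $G$ be any of their accumulation points. In case (a), \eqref{eq:busemann} gives $\Ext_{X_t}(G)=e^{-2t}$, so $G=F^+(q)$ by (T2). In case (b), it gives $\Ext_{X_t}(G)\to0$ as $t\to\infty$, so $i(G,F^+(q))=0$ by (T3). Since $F^+(q)$ is filling and uniquely ergodic, we again have $G=F^+(q)$. Thus $G_k^+\to F^+(q)$, and by symmetry $G_k^-\to F^-(q)$.

By (T1), the point $Z_k$ underlying the differential with foliations $G_k^\pm$ converges to $X$. This point lies on the complete geodesic through $Y_k^-$ and $Y_k^+$. We have $u_k(Z_k)\to0$, while $u_k(Y_k^\pm)\to\mp\infty$ by \eqref{eq:busemann}. So $Z_k$ lies between $Y_k^-$ and $Y_k^+$ for large $k$.
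\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Suppose that $\chi(\no)\le-2$. Let $\mathcal K$ be an invariant $D$-quasi-convex set, and let $Y\in\mathcal K$. For a pseudo-Anosov element $\phi$, apply Lemma \ref{lem:segments}(b) with $Y_k^\pm=\phi^{\pm k}Y$. It shows that every point on the axis of $\phi$ is within distance $D$ of $\mathcal K$. By Lemma \ref{lem:axes},
\begin{equation}\label{eq:contains}
d(X,\mathcal K)\le D\qquad\text{for all }X\in\hull(\no).
\end{equation}
Statement (i) now follows from Theorems \ref{thm:hull} and \ref{thm:coarse}.

If $\mathcal K$ is closed and convex, then \eqref{eq:contains} gives $\hull(\no)\subset\mathcal K$. This proves (ii) when $\chi(\no)\le-3$. When $\chi(\no)=-2$, consider a differential $q\in Q^1(X)$ such that $F^+(q)$ and $F^-(q)$ are both pants decompositions with positive weights. Such foliations are dense in $\mf(\no)$, because weighted multicurves are. By (T1), the points $X$ that carry such a differential are dense in $\teich(\no)$.

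As $t\to\pm\infty$, the lifts of the cuffs of $F^\pm(q)$ are cores of flat cylinders whose moduli tend to infinity, so their hyperbolic lengths tend to $0$. By Theorem \ref{thm:coarse}(ii), $d(X_t(q),\mathcal K)\to0$ in both directions. Lemma \ref{lem:segments}(a) now shows that $X\in\mathcal K$. Thus $\mathcal K$ is closed and dense, which proves (ii).

Finally, suppose that $\chi(\no)=-1$. The three such surfaces are described in \cite[Section 2]{EGPS}. The group $\mcg(\no_{1,2})$ is finite, so any orbit is a quasi-convex set that is not coarsely dense. The other two surfaces have an invariant curve $\gamma$: the unique two-sided curve on $\no_{2,1}$, and the unique one-sided curve with orientable complement on $\no_{3,0}$. Let
\[
\mathcal K=\{X:\Ext_X(\gamma)\le1\}.
\]
By (T1) and (T2), $\Ext_X(\gamma)$ takes all positive values, and $d(X,\mathcal K)=\frac12\log\Ext_X(\gamma)$ for $X\notin\mathcal K$. In particular, $\mathcal K$ is non-empty and not coarsely dense. Lenzhen and Rafi \cite[Theorem A]{LR} proved that the extremal length of a foliation along a geodesic segment is at most a uniform constant times the larger of its values at the endpoints. Hence $\mathcal K$ is quasi-convex.
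\end{proof}

\end{document}
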